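\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bCH}{\mathbf{CH}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\hel}{\mathbin{\vrule height7pt width.5pt depth0pt
  \vrule height.5pt width6pt depth0pt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Exterior product in metric spaces]{On the exterior product of
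fractional cochains in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouafia defined the exterior product of an $\alpha$-fractional and a
$\beta$-fractional charge over $\R^d$ when $\alpha+\beta>1$. We construct
this product over every complete metric space, with a constant that depends
neither on the space nor on the degrees. The factors may have any concave
moduli of continuity $\varphi,\psi$ such that $\varphi'\psi'$ is integrable,
and the product has modulus $\int_0^t\varphi'\psi'$. In positive total degree,
the condition is necessary on each space that carries a nonzero normal current
of that dimension, and we determine the optimal modulus on each such space. The
product is graded commutative for charges, and for all cochains when the space
has finite Hausdorff dimension. It is not graded commutative on an
infinite-dimensional torus. We also settle Bouafia's representation conjecture
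for fractional charges over $\R^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

L.~C.~Young \cite{Youn} gave a meaning to $\int f\diff g$ for H\"older
functions whose exponents add up to more than $1$. R.~Z\"ust \cite{Zust}
treated H\"older forms $f\diff g_1\wedge\dots\wedge\diff g_m$, and integrated
them over normal currents of locally compact metric spaces. An exterior
calculus containing such forms was then built by Ph.~Bouafia \cite{Boua},
within the theory of charges of \cite{DePaMoonPfef}. He calls a linear
functional $\omega$ on the normal $m$-currents of $\R^d$ an
$\alpha$-fractional charge if, over each compact set,
\begin{equation}\label{eq:frac}
|\omega(T)|\leq C\,\bN(T)^{1-\alpha}\bF(T)^\alpha,
\end{equation}
where $\bN$ is the normal mass and $\bF$ the flat norm. By his main theorem
\cite[Theorem~6.1]{Boua}, the product of smooth forms extends to pairs of
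$\alpha$- and $\beta$-fractional charges over $\R^d$ when $\alpha+\beta>1$, and
the result is $(\alpha+\beta-1)$-fractional. The theory is developed further
in \cite{Boua2}. Related work includes the multiplication of rough forms by
H\"older functions \cite{ChanSing} and the regularity of Z\"ust's volume forms
\cite{Jaff}. All of it is set in Euclidean spaces or manifolds.

Bouafia's construction uses convolution and the pointwise product of smooth
forms. Inequality~\eqref{eq:frac} involves neither, and it makes sense for the
currents of L.~Ambrosio and B.~Kirchheim \cite{AmbrKirc} in any complete metric
space $X$. It is natural to ask whether the product survives. For a compact
$X\subset\R^d$ the question already cannot be reduced to $\R^d$, because
fractional charges need not extend (Paragraph~\ref{e:noext}). Flat forms have
been studied in Banach spaces \cite{Snip}, and cochains, charges and
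polylipschitz forms in metric spaces \cite{RajaWeng,DePaHardPfef,PankSoul}.
However, we know of no product of arbitrary cochains
satisfying~\eqref{eq:frac} over a general metric space, even in Whitney's case
$\alpha=\beta=1$ \cite{Whit}.

In this article we construct the product over every $X$ and find its exact
range. We measure the regularity of a cochain by the concave function
\[
\rho_\omega(t)=\sup\{\omega(T):\bN(T)\leq1,\ \bF(T)\leq t\},\qquad 0<t\leq1,
\]
so that~\eqref{eq:frac} reads $\rho_\omega(t)\leq Ct^\alpha$. The flat norm is
computed with fillings inside $X$, which admits more cochains than the flat
norm of any ambient space. Our main result, Theorem~\ref{thm:main}, defines
$\omega\wedge\eta$ whenever $\rho_\omega$ and $\rho_\eta$ tend to $0$ at $0$
and $\rho_\omega'\rho_\eta'$ is integrable, and it gives
\begin{equation}\label{eq:intro}
\rho_{\omega\wedge\eta}(t)\leq36\int_0^t\rho_\omega'(s)\rho_\eta'(s)\diff s.
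\end{equation}
The product is associative, obeys the Leibniz rule and commutes with Lipschitz
pullbacks. For powers, we obtain Bouafia's theorem over $X$, with constant
$36\alpha\beta/(\alpha+\beta-1)$. The critical line is reached as well: moduli
that behave like $t^\alpha|\log t|^{-p}$ and $t^{1-\alpha}|\log t|^{-q}$ near
$0$, where $0<\alpha<1$, are allowed exactly when $p+q>1$.

No choice of $X$ permits a better result. In positive total degree, the
integrability condition is necessary for evaluating the products on any one
nonzero normal current. The modulus in~\eqref{eq:intro} is optimal too, except
for the product of a $0$-cochain with a cochain of top degree, which keeps the
modulus of the latter (Theorem~\ref{thm:sharp}).

One property of the exterior product does depend on the space. Graded
commutativity holds when one factor is a charge, and it holds for all cochains
when $X$ has finite Hausdorff dimension (Theorem~\ref{thm:comm}). In contrast,
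an infinite-dimensional torus carries a closed flat $1$-cochain $a$ with
$a\wedge a\neq0$, and no other product with the same continuity properties
avoids this defect (Theorem~\ref{thm:torus}).

Several ideas are borrowed. We multiply flat cochains by dualizing twice, as
in the Arens product \cite{Aren}. Convolution is replaced by Peetre's
$K$-functional \cite{BergLofs}, which plays in every degree the role of
Semmes' decomposition of H\"older functions \cite[Appendix~B]{Grom}. We split
the product into paraproducts as in \cite{Boua,GubiImkePerk}, but along scales
adapted to the moduli, a device from interpolation theory (see \cite{Jans}).
Inequality~\eqref{eq:intro} is a counterpart of O'Neil's inequality for product
operators \cite{ONei}. The lower bounds use lacunary series, as in
\cite{Youn,Zust}. Stieltjes integrals under general moduli go back to
\cite{Youn2}, and we claim nothing new about them.

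Sections~\ref{sec:prelim} to~\ref{sec:para} prepare the main result, which is
proved in Section~\ref{sec:main}. Commutativity and optimality come next. The
last section returns to $\R^d$. It also shows that the representation
conjectured in \cite[4.6]{Boua} holds for $\alpha<1$ and fails for $\alpha=1$.

\section{Preliminaries}\label{sec:prelim}

\begin{Empty}[Metric currents]
Throughout, $X$ is a complete metric space, and currents are those of
\cite{AmbrKirc}, with mass concentrated on a $\sigma$-compact set. An
$m$-current $T$ acts multilinearly on symbols
$f\diff\pi=f\diff\pi_1\wedge\dots\wedge\diff\pi_m$, where $f,\pi_i$ are
Lipschitz and $f$ is bounded. It satisfies three axioms. It is
\emph{continuous} under pointwise convergence of the $\pi_i$ with bounded
Lipschitz constants. It is \emph{local}: $T(f\diff\pi)=0$ if some $\pi_i$ is
constant near $\{f\neq0\}$. It has \emph{finite mass}: there is a least finite
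measure $\|T\|$ such that
\[
|T(f\diff\pi)|\leq\prod_i\Lip(\pi_i)\int|f|\diff\|T\|.
\]
Hence $f$ may be any bounded Borel function. By
\cite[Theorem~3.5]{AmbrKirc}, $T$ is alternating in the $\pi_i$, the product and
chain rules hold, and $T(f\diff\pi)=0$ as soon as some $\pi_i$ is constant on
$\{f\neq0\}$. The chain rule
$\diff(\zeta\circ g)=\sum_j(\partial_j\zeta\circ g)\diff g_j$, for $\zeta$
smooth and $g\colon X\to\R^r$ bounded and Lipschitz, follows from the product
rule by polynomial approximation.

A \emph{Lipschitz form} is a finite sum of symbols. Such forms are multiplied
in the obvious way, and $\diff(f\diff\pi)=\diff f\wedge\diff\pi$. We write
$\partial T(b)=T(\diff b)$ and $(T\hel b)(e)=T(b\wedge e)$, with $\partial T=0$
in dimension $0$. The space $\bN_m(X)$ of normal currents consists of the
$m$-currents whose boundary is a current. On it we consider
\begin{gather*}
\bM(T)=\|T\|(X),\qquad\bN(T)=\bM(T)+\bM(\partial T),\\
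\bF(T)=\inf\{\bM(T-\partial S)+\bM(S):S\in\bN_{m+1}(X)\}.
\end{gather*}
We have $\bF\leq\bM\leq\bN$, and $\partial$ increases neither $\bF$ nor $\bN$.
If $T\in\bN_n(X)$ and $b$ is a Lipschitz form of degree $k<n$, the product rule
gives
\begin{equation}\label{eq:bdry}
\partial(T\hel b)=(-1)^k\bigl((\partial T)\hel b-T\hel\diff b\bigr),
\end{equation}
so $T\hel b$ is normal. When $X$ is compact, each $\bN$-bounded sequence has a
subsequence that converges weakly, that is, on every Lipschitz form, to a
normal current \cite[Theorem~5.2]{AmbrKirc}.
\end{Empty}

\begin{Lemma}\label{lem:slice}
If $S\in\bN_n(X)$, $n\geq1$, and $u\colon X\to\R$ is Lipschitz, then
\[
\bF(S\hel\diff u)\leq(1+\Lip u)\int\min\{|u|,1\}\diff(\|S\|+\|\partial S\|).
\]
\end{Lemma}

\begin{proof}
Let $\bar u$ be the truncation of $u$ to $[-1,1]$. By~\eqref{eq:bdry},
$S\hel\diff\bar u=(\partial S)\hel\bar u-\partial(S\hel\bar u)$, whose flat norm
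is at most $\int|\bar u|\diff(\|S\|+\|\partial S\|)$. As $u-\bar u$ vanishes on
$\{|u|\leq1\}$, the mass of $S\hel\diff(u-\bar u)$ is at most
$\Lip(u)\|S\|(\{|u|>1\})$.
\end{proof}

\begin{Empty}[Cochains]
An \emph{$m$-cochain} is an element of the dual $\bC^m(X)$ of
$(\bN_m(X),\bN)$. We set $\diff\omega(T)=\omega(\partial T)$, and
$h^*\omega(T)=\omega(h_\#T)$ for a Lipschitz map $h$. The norms dual to $\bN$,
$\bM$ and $\bF$, the last two possibly infinite, satisfy
\[
\|\omega\|_\bN\leq\|\omega\|_\bM\leq\|\omega\|_\bF
=\max\{\|\omega\|_\bM,\|\diff\omega\|_\bM\}.
\]
A cochain is \emph{flat} if $\|\omega\|_\bF<\infty$. A Lipschitz form $b$
defines the flat cochain $T\mapsto T(b)$, still written $b$. These cochains
make up a space $\bL^m(X)$.
\end{Empty}

\section{The product of flat cochains}

A flat cochain has no pointwise values. Nevertheless, a normal current can be
contracted with it.

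\begin{Proposition}\label{prop:contract}
Let $a$ be a flat $m$-cochain and $T\in\bN_{m+k}(X)$. The formula
\[
(T\hel a)(b)=(-1)^{mk}a(T\hel b),\qquad b\text{ a Lipschitz $k$-form},
\]
defines a normal $k$-current with $\|T\hel a\|\leq\|a\|_\bM\|T\|$. If $k\geq1$,
\begin{equation}\label{eq:bdry2}
\partial(T\hel a)=(-1)^m\bigl((\partial T)\hel a-T\hel\diff a\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Multilinearity and locality are inherited from $T$. The mass bound follows from
$\bM(T\hel f\diff\pi)\leq\prod_i\Lip(\pi_i)\int|f|\diff\|T\|$.

To prove continuity, let $\pi^j\to\pi$ pointwise with bounded Lipschitz
constants. Then $T\hel f\diff\pi^j-T\hel f\diff\pi$ is a sum of $k$ terms
$\pm S_j\hel\diff u_j$. Here $u_j=\pi_i^j-\pi_i$ for some $i$, and
$S_j=T\hel f\diff\tau^j$ for a $(k-1)$-tuple $\tau^j$ with bounded Lipschitz
constants. By~\eqref{eq:bdry},
$\|S_j\|+\|\partial S_j\|\leq C(\|T\|+\|\partial T\|)$ uniformly in $j$.
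Lemma~\ref{lem:slice} and dominated convergence give
$\bF(S_j\hel\diff u_j)\to0$, hence $a(S_j\hel\diff u_j)\to0$. Thus $T\hel a$ is
a current.

Finally, if $b$ has degree $k-1$, then~\eqref{eq:bdry} yields
\[
(T\hel a)(\diff b)=(-1)^{mk}\bigl(a((\partial T)\hel b)
-(-1)^{k-1}\diff a(T\hel b)\bigr).
\]
This is~\eqref{eq:bdry2}, whose right-hand side is a current by the above.
\end{proof}

For a flat $m$-cochain $a$ and any $\eta\in\bC^{m'}(X)$, we define
\begin{equation}\label{eq:def}
(a\wedge\eta)(T)=\eta(T\hel a),\qquad T\in\bN_{m+m'}(X).
\end{equation}
On Lipschitz forms, both $\hel$ and $\wedge$ keep their former meaning.

\begin{Proposition}\label{prop:flat}
Let $a,c$ be flat cochains of degrees $m,m'$ and let $\eta$ be a cochain.
\begin{itemize}
\item[(A)] $\diff(a\wedge\eta)=\diff a\wedge\eta+(-1)^ma\wedge\diff\eta$.
\item[(B)] $\|a\wedge c\|_\bM\leq\|a\|_\bM\|c\|_\bM$ and
$\|a\wedge c\|_\bF\leq2\|a\|_\bF\|c\|_\bF$.
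\item[(C)] $\|a\wedge\eta\|_\bN\leq2\|a\|_\bF\|\eta\|_\bN$ and
$\|a\wedge c\|_\bN\leq2\|a\|_\bN\|c\|_\bF$.
\item[(D)] $(a\wedge c)\wedge\eta=a\wedge(c\wedge\eta)$, and
$a\wedge b=(-1)^{mk}b\wedge a$ for $b\in\bL^k(X)$.
\item[(E)] $h^*(a\wedge\eta)=h^*a\wedge h^*\eta$ for every Lipschitz map $h$
from a complete metric space to $X$.
\end{itemize}
\end{Proposition}

\begin{proof}
(A), (B) and the first half of (C) are immediate from
Proposition~\ref{prop:contract}.

For the second half of (C), embed $\bN_m(X)$ in $\bN_m(X)\times\bN_{m-1}(X)$,
normed by the sum of the masses, through $T\mapsto(T,\partial T)$. The
Hahn--Banach theorem gives $a=a_1+\diff a_2$ with $\|a_i\|_\bM\leq\|a\|_\bN$
(and $a_2=0$ if $m=0$). Both $a_i$ are flat, since $\diff a_1=\diff a$ and
$\diff a_2=a-a_1$. By (A),
\[
a\wedge c=a_1\wedge c+(-1)^ma_2\wedge\diff c+\diff(a_2\wedge c).
\]
By (B), $|(a\wedge c)(T)|\leq\|a\|_\bN\|c\|_\bF(2\bM(T)+\bM(\partial T))$.

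(D). The second identity restates the definition of $T\hel a$. Testing on
Lipschitz forms also shows that $(T\hel a)\hel b=(-1)^{mk}(T\hel b)\hel a$.
Therefore, for $T\in\bN_{m+m'+k}(X)$,
\[
((T\hel a)\hel c)(b)=(-1)^{(m+m')k}c((T\hel b)\hel a)=(T\hel(a\wedge c))(b),
\]
and associativity follows.

(E). From $h_\#(T\hel h^*b)=(h_\#T)\hel b$ for Lipschitz forms $b$, we get
$h_\#(T\hel h^*a)=(h_\#T)\hel a$.
\end{proof}

\section{\texorpdfstring{$\varphi$}{phi}-Fractionality}

\begin{Empty}[Moduli]
A \emph{modulus} is a continuous, concave, nondecreasing function
$\varphi\colon[0,1]\to[0,\infty)$ with $\varphi(0)=0$ and $\varphi(1)>0$. Both
$\varphi'(s)$ and $\varphi(s)/s$ are nonincreasing, and
$\varphi'(s)\leq\varphi(s)/s$. With $\rho_\omega$ as in the introduction, we say
that $\omega\in\bC^m(X)$ is \emph{$\varphi$-fractional} if
\[
\|\omega\|_\varphi=\sup_{0<t\leq1}\frac{\rho_\omega(t)}{\varphi(t)}<\infty.
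\]
These cochains form the space $\bC^{m,\varphi}(X)$, which contains the flat
ones. For $\varphi(t)=t^\alpha$, the norm $\|\omega\|_\varphi$ is the best
constant in~\eqref{eq:frac}. Note that $\rho_\omega(1)=\|\omega\|_\bN$, and that
\begin{equation}\label{eq:dpull}
\rho_{\diff\omega}\leq\rho_\omega,\qquad
\rho_{h^*\omega}\leq\max\{1,\Lip h\}^{m+1}\rho_\omega.
\end{equation}
Following \cite[4.8]{Boua}, a sequence converges \emph{weakly-*} in
$\bC^{m,\varphi}(X)$ if it is bounded for $\|\cdot\|_\varphi$ and converges for
$\|\cdot\|_\bN$.
\end{Empty}

\begin{Lemma}\label{lem:K}
For every cochain $\omega$ and $0<t\leq1$,
\begin{equation}\label{eq:K}
\rho_\omega(t)=\min\{\|\omega-a\|_\bN+t\|a\|_\bF:a\text{ flat}\}.
\end{equation}
In particular $\rho_\omega$ is concave. If a flat cochain $a$ satisfies
$\|\omega-a\|_\bN+t\|a\|_\bF\leq C\rho_\omega(t)$, then
$\rho_a\leq(C+1)\rho_\omega$ on $(0,1]$.
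\end{Lemma}

\begin{proof}
The inequality $\leq$ in~\eqref{eq:K} is clear. Norm the square of $\bN_m(X)$ by
$\max\{\bN(T_1),\bF(T_2)/t\}$. On the diagonal, $\omega$ has norm
$\rho_\omega(t)$. An extension with the same norm has the form
$(\omega-a)(T_1)+a(T_2)$, and this $a$ achieves equality.

For the last claim, $\rho_a(s)\leq Cs\rho_\omega(t)/t\leq C\rho_\omega(s)$ if
$s\leq t$, whereas $\rho_a(s)\leq\rho_\omega(s)+C\rho_\omega(t)$ if $s\geq t$.
\end{proof}

\begin{Empty}[Regularizations]
We call a minimizer in~\eqref{eq:K} a \emph{regularization of $\omega$ at scale
$t$}. By the lemma, the regularizations of $\omega\in\bC^{m,\varphi}(X)$
converge weakly-* to $\omega$ as $t\to0$. Formula~\eqref{eq:K} and
Proposition~\ref{prop:flat} also give
\begin{equation}\label{eq:module}
\rho_{e\wedge\omega}\leq2\|e\|_\bF\,\rho_\omega\qquad\text{for flat }e.
\end{equation}
As an example, a bounded $\alpha$-H\"older function is uniformly within
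$Ct^\alpha$ of a $Ct^{\alpha-1}$-Lipschitz function \cite[Appendix~B]{Grom}, so
it defines a $0$-cochain that satisfies~\eqref{eq:frac}.
\end{Empty}

\begin{Empty}[Charges]
Until the end of this section, $X$ is compact. A \emph{charge} is a cochain
$\omega$ such that $\omega(T_j)\to0$ whenever $(T_j)$ is $\bN$-bounded and tends
weakly to $0$; compare \cite{DePaMoonPfef,DePaHardPfef}. Charges form a closed
subspace $\bCH^m(X)$ of $\bC^m(X)$ that contains $\bL^m(X)$. We put
$\bCH^{m,\varphi}(X)=\bCH^m(X)\cap\bC^{m,\varphi}(X)$. A flat cochain need not be
a charge: on a Cantor set, every bounded Borel function is a flat $0$-cochain.
We shall show that charges can be regularized by Lipschitz forms.
\end{Empty}

\begin{Lemma}\label{lem:auto}
Let $\Lambda$ be a linear functional on $\bL^n(X)$ such that
$|\Lambda(e)|\leq A\|e\|_\bM$ and $|\Lambda(\diff b)|\leq B\|b\|_\bM$ for all
$e\in\bL^n(X)$ and $b\in\bL^{n-1}(X)$. Then $\Lambda$ is a normal current, with
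$\bM(\Lambda)\leq A$ and $\bM(\partial\Lambda)\leq B$.
\end{Lemma}

\begin{proof}
For each $n$-tuple $\pi$ of $1$-Lipschitz functions, $f\mapsto\Lambda(f\diff\pi)$
is represented by a signed measure $\nu_\pi$. For finitely many tuples,
$|\sum_i\int f_i\diff\nu_{\pi^i}|\leq A\|\sum_i|f_i|\|_\infty$. By the Riesz
theorem, the least upper bound of the measures $|\nu_{\pi^i}|$ has mass at most
$A$. So has the least upper bound of all the $|\nu_\pi|$, which proves the mass
bound. The same argument applies to $\Lambda\circ\diff$.

Both functionals are local, because $f\diff\pi$ is the zero cochain when some
$\pi_i$ is constant near $\{f\neq0\}$. The identity
$f\diff u\wedge\diff\tau=\diff(fu\diff\tau)-u\diff f\wedge\diff\tau$ gives
\[
|\Lambda(f\diff u\wedge\diff\tau)|
\leq(B\|f\|_\infty+A\Lip f)\|u\|_\infty\prod_i\Lip\tau_i.
\]
Continuity follows, since pointwise convergence with bounded Lipschitz
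constants is uniform on $X$.
\end{proof}

\begin{Theorem}\label{thm:density}
If $\omega\in\bCH^m(X)$ and $0<t\leq1$, then
\[
\rho_\omega(t)=\inf\{\|\omega-b\|_\bN+t\|b\|_\bF:b\in\bL^m(X)\}.
\]
Consequently, every element of $\bCH^{m,\varphi}(X)$ is the weak* limit of a
sequence of Lipschitz forms.
\end{Theorem}

\begin{proof}
We first show that $\bL^m(X)$ is dense in $\bCH^m(X)$. By the Arzel\`a--Ascoli
theorem and the continuity of currents, some sequence $(b_i)$ in $\bL^m(X)$
separates normal currents. Given $\varepsilon>0$, there is $k$ such that
$|\omega|\leq\varepsilon\bN$ on $V_k=\bigcap_{i\leq k}\ker b_i$. Otherwise, we
could pick $T_k\in V_k$ with $\bN(T_k)=1$ and $|\omega(T_k)|>\varepsilon$, and a
subsequence would converge weakly, necessarily to $0$. Extend $\omega|_{V_k}$ to
a cochain $\omega'$ with $\|\omega'\|_\bN\leq\varepsilon$. Then $\omega-\omega'$
is a linear combination of $b_1,\dots,b_k$.

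The infimum in the statement defines a seminorm $p$ on $\bC^m(X)$, and
$\rho_\omega(t)\leq p(\omega)$. Choose a linear functional $\Lambda$ with
$|\Lambda|\leq p$ and $\Lambda(\omega)=p(\omega)$. For Lipschitz forms $e,b$,
\[
|\Lambda(e)+\Lambda(\diff b)|\leq\|e+\diff b\|_\bN
\leq\max\{\|e\|_\bM,\|b\|_\bM\}.
\]
By Lemma~\ref{lem:auto}, the restriction of $\Lambda$ to $\bL^m(X)$ is a normal
current $T$ with $\bN(T)\leq1$. By density, $\Lambda(\omega)=\omega(T)$.

Next, $|T(b)|\leq p(b)\leq t\max\{\|b\|_\bM,\|\diff b\|_\bM\}$ for
$b\in\bL^m(X)$. The Hahn--Banach theorem provides functionals $R$ on $\bL^m(X)$
and $S$ on $\bL^{m+1}(X)$ such that $T(b)=R(b)+S(\diff b)$, and whose norms with
respect to $\|\cdot\|_\bM$ add up to at most $t$. Since $S\circ\diff=T-R$ and
$R\circ\diff=\partial T$, Lemma~\ref{lem:auto} applies to both. Hence
$\bF(T)\leq t$, and $p(\omega)=\omega(T)\leq\rho_\omega(t)$. The last assertion
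now follows from Lemma~\ref{lem:K} with $C=2$.
\end{proof}

\section{A paraproduct estimate}\label{sec:para}

Again $X$ is any complete metric space. In this section and the next two,
$\varphi$ and $\psi$ are moduli such that
\begin{equation}\label{eq:chi}
\chi(t)=\int_0^t\varphi'(s)\psi'(s)\diff s<\infty.
\end{equation}
As $\varphi'\psi'$ is nonincreasing, $\chi$ is itself a modulus.

\begin{Proposition}\label{prop:para}
Let $\|\omega\|_\varphi\leq1$, $\|\eta\|_\psi\leq1$ and $0<t\leq1$. There are
scales $t_k\downarrow0$ with the following property. If $a_k$ and $c_k$ are
regularizations of $\omega$ and $\eta$ at scale $t_k$, then $a_k\wedge c_k$
converges for $\|\cdot\|_\bN$ to a cochain $\zeta$ with
$\rho_\zeta(t)\leq36\chi(t)$. If $\omega$ and $\eta$ are flat, then
$\zeta=\omega\wedge\eta$.
\end{Proposition}

\begin{proof}
Let $t_0=t$, and let $t_{k+1}$ be the largest number such that
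\[
\varphi(t_{k+1})\leq\tfrac12\varphi(t_k)\quad\text{and}\quad
\psi(t_{k+1})\leq\tfrac12\psi(t_k).
\]
One of these is an equality, and $t_k\downarrow0$. Put
$q_k=\varphi(t_k)\psi(t_k)/t_k$. Chebyshev's inequality for the nonincreasing
functions $\varphi'$ and $\psi'$ gives
\[
\int_{t_{k+1}}^{t_k}\varphi'\psi'\geq
\frac{(\varphi(t_k)-\varphi(t_{k+1}))(\psi(t_k)-\psi(t_{k+1}))}{t_k-t_{k+1}}
\geq\frac{q_k}4,
\]
so that $\sum_kq_k\leq4\chi(t)$. By~\eqref{eq:K},
\[
\|a_k\|_\bF\leq\varphi(t_k)/t_k,\qquad\|\omega-a_k\|_\bN\leq\varphi(t_k),\qquad
\|a_{k+1}-a_k\|_\bN\leq\tfrac32\varphi(t_k),
\]
and likewise for $c_k$. We split $D_k=a_{k+1}\wedge c_{k+1}-a_k\wedge c_k$ in a
way that depends on which equality holds:
\begin{equation}\label{eq:split}
D_k=\begin{cases}
(a_{k+1}-a_k)\wedge c_k+a_{k+1}\wedge(c_{k+1}-c_k)
&\text{if }\psi(t_k)=2\psi(t_{k+1}),\\
a_k\wedge(c_{k+1}-c_k)+(a_{k+1}-a_k)\wedge c_{k+1}
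&\text{if }\varphi(t_k)=2\varphi(t_{k+1}).
\end{cases}
\end{equation}
In both cases, Proposition~\ref{prop:flat}(C) yields
$\|D_k\|_\bN\leq3q_k+6q_{k+1}$. Thus the limit $\zeta$ exists. Since
$t\|a_0\wedge c_0\|_\bF\leq2q_0$,
\[
\rho_\zeta(t)\leq t\|a_0\wedge c_0\|_\bF+\sum_k\|D_k\|_\bN
\leq9\sum_kq_k\leq36\chi(t).
\]
If $\omega$ and $\eta$ are flat, then
$\|\omega\wedge\eta-a_k\wedge c_k\|_\bN\leq2\varphi(t_k)\|\eta\|_\bF+2q_k\to0$.
\end{proof}

\begin{Corollary}\label{cor:small}
Let $a,c$ be flat, with $\|a\|_\varphi\leq1$ and $\|c\|_\psi\leq1$, and let
$0<\delta\leq1$. If $\|a\|_\bN\leq\varphi(\delta)$ or
$\|c\|_\bN\leq\psi(\delta)$, then $\|a\wedge c\|_\bN\leq36\chi(\delta)$.
\end{Corollary}

\begin{proof}
In the first case $\rho_a(s)\leq\varphi(\min\{s,\delta\})$. Apply the proposition
at $t=1$, with this modulus in place of $\varphi$. The second case is symmetric.
\end{proof}

\section{Main result}\label{sec:main}

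\begin{Theorem}\label{thm:main}
Let $X$ be a complete metric space, $m,m'\geq0$, and let $\varphi,\psi$ be
moduli that satisfy~\eqref{eq:chi}. There is a unique map
\[
\wedge\colon\bC^{m,\varphi}(X)\times\bC^{m',\psi}(X)\to\bC^{m+m',\chi}(X)
\]
such that
\begin{itemize}
\item[(A)] $\wedge$ is given by~\eqref{eq:def} on pairs of flat cochains;
\item[(B)] $\omega_j\wedge\eta_j\to\omega\wedge\eta$ weakly-* whenever
$\omega_j\to\omega$ and $\eta_j\to\eta$ weakly-*.
\end{itemize}
This map is bilinear, $\omega\wedge\eta$ does not depend on the choice of
$\varphi$ and $\psi$, and
\begin{equation}\label{eq:main}
\|\omega\wedge\eta\|_\chi\leq36\,\|\omega\|_\varphi\|\eta\|_\psi.
\end{equation}
If $X$ is compact, $\wedge$ restricts to a map
$\bCH^{m,\varphi}(X)\times\bCH^{m',\psi}(X)\to\bCH^{m+m',\chi}(X)$, which is the
only one that satisfies (B) and extends the product of Lipschitz forms.
\end{Theorem}

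\begin{proof}
Uniqueness follows from the weak* convergence of regularizations.

Let $a_j\to\omega$ and $c_j\to\eta$ weakly-*, with $a_j,c_j$ flat. Apply
Corollary~\ref{cor:small}, after normalization, to both terms of
\[
a_i\wedge c_i-a_j\wedge c_j=(a_i-a_j)\wedge c_i+a_j\wedge(c_i-c_j).
\]
As $\chi(\delta)\to0$ when $\delta\to0$, the sequence $(a_j\wedge c_j)$ is Cauchy
in $\bC^{m+m'}(X)$. We call its limit $\omega\wedge\eta$. By interlacing, the
limit does not depend on the approximating sequences, whence bilinearity and
(A). We may use regularizations, whose definition does not involve the moduli.
So the product is independent of $\varphi$ and $\psi$, and
Proposition~\ref{prop:para} gives~\eqref{eq:main}.

With these two facts, the proof of Corollary~\ref{cor:small} applies to cochains
that are not flat. Used on $(\omega_j-\omega)\wedge\eta_j$ and
$\omega\wedge(\eta_j-\eta)$, it gives the $\|\cdot\|_\bN$-convergence in (B).
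Boundedness comes from~\eqref{eq:main}.

The statement on charges follows from (B) and Theorem~\ref{thm:density}, since
$\bCH^{m+m'}(X)$ is closed in $\bC^{m+m'}(X)$.
\end{proof}

The choice $\varphi=\rho_\omega$, $\psi=\rho_\eta$ gives~\eqref{eq:intro}. For
$\varphi(t)=t^\alpha$ and $\psi(t)=t^\beta$, we have
$\chi(t)=\frac{\alpha\beta}{\alpha+\beta-1}t^{\alpha+\beta-1}$.

\begin{Empty}[Properties of $\wedge$]
By~\eqref{eq:dpull}, $\diff$ and $h^*$ preserve weak* convergence. Passing to
the limit in Proposition~\ref{prop:flat}, we obtain
\[
\diff(\omega\wedge\eta)=\diff\omega\wedge\eta+(-1)^m\omega\wedge\diff\eta,
\qquad h^*(\omega\wedge\eta)=h^*\omega\wedge h^*\eta.
\]
Suppose that $\omega_i$ is $\varphi_i$-fractional and that
$\varphi_1'\cdots\varphi_k'$ is integrable. All its subproducts are then
integrable, because each $\varphi_i'$ is bounded below near $0$. By (B) and
Proposition~\ref{prop:flat}(D), $\omega_1\wedge\dots\wedge\omega_k$ does not
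depend on the bracketing, and
\[
\rho_{\omega_1\wedge\dots\wedge\omega_k}(t)\leq
36^{k-1}\prod_i\|\omega_i\|_{\varphi_i}\int_0^t\varphi_1'\cdots\varphi_k'.
\]
Finally, since $\wedge$ commutes with restriction, it is also defined for
functionals on compactly supported normal currents that are fractional over each
compact set. This applies to any metric space, complete or not.
\end{Empty}

\section{Graded commutativity}

\begin{Theorem}\label{thm:comm}
In Theorem~\ref{thm:main}, $\omega\wedge\eta=(-1)^{mm'}\eta\wedge\omega$ in each
of the following cases:
\begin{itemize}
\item[(A)] $X$ is compact and one of $\omega,\eta$ is a charge;
\item[(B)] $X$ has finite Hausdorff dimension;
\item[(C)] $mm'=0$.
\end{itemize}
\end{Theorem}

The proof needs two lemmas. Put $n=m+m'$, fix $T\in\bN_n(X)$ and let
$\mu=\|T\|$. A flat $n$-cochain $e$ has a density $[e]\in L^\infty(\mu)$, bounded
by $\|e\|_\bM$ and defined by
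\[
e(T\hel f)=\int f\,[e]\diff\mu\qquad\text{for bounded Lipschitz }f.
\]
Clearly $[f\wedge e]=f[e]$ for such $f$.

\begin{Lemma}\label{lem:transfer}
Let $c_1,\dots,c_p$ be flat $k$-cochains and $w_1,\dots,w_p\in L^\infty(\mu)$. If
$\sum_jw_j[c_j\wedge a]=0$ for all $a\in\bL^{n-k}(X)$, then the same holds for
all flat $(n-k)$-cochains $a$.
\end{Lemma}

\begin{proof}
Given $f\in L^\infty(\mu)$, choose bounded Lipschitz functions $f_j^i$ that tend
to $fw_j$ in $L^1(\mu)$ as $i\to\infty$. Let $S_i=\sum_j(T\hel f_j^i)\hel c_j$.
By hypothesis,
\[
S_i(g\diff\pi)=\sum_j\int(f_j^i-fw_j)\,g\,[c_j\wedge\diff\pi]\diff\mu,
\]
so $\bM(S_i)\to0$. Hence $\int f\sum_jw_j[c_j\wedge a]\diff\mu=\lim_ia(S_i)=0$.
\end{proof}

The next lemma rests on a theorem of G.~De Philippis and F.~Rindler
\cite[Corollary~1.13]{DePhRind}: if $\lambda$ is a finite
$\R^{r\times r}$-valued measure on $\R^r$ whose row-wise divergence is a finite
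measure, then $\diff\lambda/\diff|\lambda|$ is a singular matrix almost
everywhere for the Lebesgue-singular part of $|\lambda|$.

\begin{Lemma}\label{lem:rank}
Suppose $\mathscr{H}^r(X)=0$ for an integer $r\geq1$. For finitely many
$b_i\in\bL^m(X)$ and $e_j\in\bL^{m'}(X)$, the matrix $([b_i\wedge e_j])$ has rank
at most $2^r$, $\mu$-almost everywhere.
\end{Lemma}

\begin{proof}
We may assume $n\geq1$. We claim that $G=([\sigma_i\wedge\diff g_j])_{i,j\leq r}$
is singular almost everywhere, for all $\sigma_i\in\bL^{n-1}(X)$ and all
Lipschitz $g\colon X\to\R^r$. By truncation and locality we may take $g$ bounded.
If the claim fails, the essential range of $G$ contains an invertible matrix.
Replacing the $\sigma_i$ by linear combinations, we find a Borel set $B$ with
$\mu(B)>0$ on which $\|G-I\|\leq1/2$ in operator norm.

The measure $\nu=g_\#\mu$ is singular, as $g(X)$ is Lebesgue negligible. Choose
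bounded Lipschitz $f_k\to\mathbf{1}_B$ in $L^1(\mu)$ and write
\[
g_\#(f_kG\mu)=G_k\nu,\qquad g_\#(\mathbf{1}_BG\mu)=G_\infty\nu,\qquad
g_\#(\mathbf{1}_B\mu)=\theta\nu.
\]
Let $\zeta\in C_c^\infty(\R^r)$. By the chain rule, the $i$-th row of $G_k\nu$
applied to $\nabla\zeta$ equals $\partial(T\hel f_k\sigma_i)(\zeta\circ g)$. So
the divergence of $G_k\nu$ is a finite measure, and $\det G_k=0$ holds
$\nu$-almost everywhere. As $G_k\to G_\infty$ in $L^1(\nu)$, also
$\det G_\infty=0$. But $\|G_\infty-\theta I\|\leq\theta/2$, so $G_\infty$ is
invertible where $\theta>0$. This contradiction proves the claim.

Now let $\pi_1,\dots,\pi_l$ be the functions whose differentials occur in the
$b_i$ and $e_j$. Define $\xi(x)\in\bigwedge_n\R^l$ by
$\langle\diff y_I,\xi(x)\rangle=[\diff\pi_I](x)$. Let $V(x)\subset\R^l$ be the
space of contractions of $\xi(x)$ by $(n-1)$-covectors, so that
$\xi(x)\in\bigwedge_nV(x)$. By the claim, $\dim V(x)<r$ almost everywhere. We
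have $[b_i\wedge e_j](x)=\langle b_i(x)\wedge e_j(x),\xi(x)\rangle$, where
$b_i(x)$ and $e_j(x)$ are the covectors of $\R^l$ obtained by evaluating the
coefficients at $x$. This number depends on $b_i(x)$ only through its
restriction to $V(x)$. The rank is thus at most $\dim\bigwedge^mV(x)\leq2^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Case (A) follows from Proposition~\ref{prop:flat}(D), Theorem~\ref{thm:density}
and weak* continuity.

In cases (B) and (C), it is enough to treat flat cochains $a,c$. Put
$\epsilon=(-1)^{mm'}$ and suppose that, for some $T$, the set
$Z=\{[a\wedge c]\neq\epsilon[c\wedge a]\}$ has positive measure. The matrices
$([b_i\wedge e_j])$ built from Lipschitz forms have bounded rank: this is
Lemma~\ref{lem:rank} in case (B), and the rank is at most $1$ in case (C). So
there is a largest $p\geq0$ for which some Lipschitz forms make
$D=\det([b_i\wedge e_j])_{i,j\leq p}$ nonzero on a subset of $Z$ of positive
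measure. (The empty determinant is $1$.) For flat $a',c'$ and a function $z$, set
\[
\Delta(a',c',z)=\mathbf{1}_Z\det\begin{pmatrix}
([b_i\wedge e_j])_{i,j}&([b_i\wedge c'])_i\\
([a'\wedge e_j])_j&z
\end{pmatrix}.
\]
By maximality, $\Delta(b,e,[b\wedge e])=0$ for all Lipschitz forms $b,e$.

Expand along the last row, whose cofactors do not depend on $b$. As Lipschitz
forms commute with flat cochains up to the sign $\epsilon$,
Lemma~\ref{lem:transfer} gives $\Delta(a,e,[a\wedge e])=0$ for all $e$. Expanding
this along the last column and using the lemma again, we get
$\Delta(a,c,[a\wedge c])=0$.

If we begin with the last column instead, we get $\Delta(b,c,[b\wedge c])=0$ for
all $b$. Here $[b\wedge c]=\epsilon[c\wedge b]$, so the lemma, applied to the
last row, gives $\Delta(a,c,\epsilon[c\wedge a])=0$. Subtracting,
$D\cdot([a\wedge c]-\epsilon[c\wedge a])=0$ on $Z$, a contradiction.
\end{proof}

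Some hypothesis is needed in Theorem~\ref{thm:comm}. The example below gives a
geometric form to the matrix $(\operatorname{sgn}(j-i))$, a classical example of
a bilinear form on $\ell^1$ that is not Arens regular.

\begin{Theorem}\label{thm:torus}
Let $r_i=2^{-i}$, and give $X=\prod_{i\geq1}\R/2\pi r_i\mathbb{Z}$ the supremum
metric. This compact space carries a closed flat $1$-cochain $a$ with
$a\wedge a\neq0$. Moreover, no product of flat $1$-cochains that extends the
product of Lipschitz forms is both anticommutative and, like~\eqref{eq:def},
continuous in its second factor along bounded, pointwise convergent nets.
\end{Theorem}

\begin{proof}
Let $f_i=\cos(x_i/r_i)$, $g_i=\sin(x_i/r_i)$ and
$\xi_i=r_i(f_i\diff g_i-g_i\diff f_i)$. Then $\|\xi_i\|_\bM\leq2$. From
$f_i\diff f_i+g_i\diff g_i=0$ we see that both $f_i$ and $g_i$ annihilate
$\diff f_i\wedge\diff g_i$, so $\diff\xi_i=0$.

Let $X_k=\{x:x_i=0\text{ for }i>k\}$, with Haar probability measure $\mu_k$, and
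\[
T_k(f\diff\pi_1\wedge\diff\pi_2)=\int_{X_k}f\sum_{i<j\leq k}
(\partial_i\pi_1\,\partial_j\pi_2-\partial_j\pi_1\,\partial_i\pi_2)\diff\mu_k.
\]
This is a finite combination of averages of coordinate $2$-tori, hence a current
without boundary. For the supremum metric,
$\sum_{i\leq k}|\partial_i\pi|\leq\Lip\pi$ almost everywhere on $X_k$, so
$\bM(T_k)\leq1$. A subsequence converges weakly to some $T\in\bN_2(X)$, and
$T(\xi_i\wedge\xi_j)=\operatorname{sgn}(j-i)$ for all $i,j$.

Taking limits along a fixed free ultrafilter, define $a(S)=\lim_iS(\xi_i)$. This
is a closed flat cochain, and
\[
(a\wedge a)(T)=\lim_j(T\hel a)(\xi_j)=\lim_j\lim_iT(\xi_i\wedge\xi_j)=-1.
\]
A product as in the last assertion would be continuous in each factor. Its value
on $(a,a)$ at $T$ would then equal both iterated limits of
$\operatorname{sgn}(j-i)$, which are $-1$ and $1$.
\end{proof}

\section{Optimality}

In this section, $\varphi$ and $\psi$ are arbitrary moduli. We leave aside the
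case $m=m'=0$, where $\bN=\bM$ and Proposition~\ref{prop:flat}(B) defines the
product with no condition.

\begin{Theorem}\label{thm:sharp}
Let $n=m+m'\geq1$ and suppose that $\bN_n(X)\neq0$. Let $\mathscr{P}$ be the set
of pairs $(a,c)\in\bL^m(X)\times\bL^{m'}(X)$ with $\|a\|_\varphi\leq1$ and
$\|c\|_\psi\leq1$.
\begin{itemize}
\item[(A)] If $\int_0^1\varphi'\psi'=\infty$, then
$\sup_{\mathscr{P}}(a\wedge c)(T)=\infty$ for every nonzero $T\in\bN_n(X)$.
\item[(B)] If $mm'\geq1$ or $\bN_{n+1}(X)\neq0$, there is $\sigma>0$, depending
only on $X,m,m'$, such that
\[
\sup_{\mathscr{P}}\rho_{a\wedge c}(t)\geq\sigma\int_0^t\varphi'\psi'
\qquad\text{for all }0<t\leq1.
\]
\item[(C)] If $m=0$, $\bN_{n+1}(X)=0$ and $\int_0^1\varphi'\psi'<\infty$, then
$\wedge$ maps $\bC^{0,\varphi}(X)\times\bC^{n,\psi}(X)$ boundedly onto
$\bC^{n,\psi}(X)$.
\end{itemize}
\end{Theorem}

By (A), the product of Lipschitz forms has no continuous extension
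when~\eqref{eq:chi} fails. In case (B), $\wedge$ is bounded with values in
$\bC^{n,\kappa}(X)$ if and only if $\chi\leq C\kappa$ for some $C$. By
Theorem~\ref{thm:comm}(C), cases (B) and (C) cover all possibilities.

\begin{Lemma}\label{lem:lacunary}
Let $0<t\leq1$ and $A<\int_0^t\varphi'\psi'$. There are $t=t_0>\dots>t_p>0$ such
that each of the functions $\varphi(s)$, $\psi(s)$, $s/\varphi(s)$, $s/\psi(s)$
is at least halved from $t_k$ to $t_{k+1}$, and the numbers
$q_k=\varphi(t_k)\psi(t_k)/t_k$ satisfy $\sum_kq_k>A/3$.
\end{Lemma}

\begin{proof}
The four functions are continuous and nondecreasing on $(0,1]$. Let $t_{k+1}$ be
the largest positive number at which all four are at most half their value at
$t_k$, if there is one. Then one of them is exactly halved. By symmetry, say it
is $\varphi(s)$ or $s/\varphi(s)$. In the first case,
\[
\int_{t_{k+1}}^{t_k}\varphi'\psi'\leq
\frac{\psi(t_{k+1})}{t_{k+1}}(\varphi(t_k)-\varphi(t_{k+1}))=q_{k+1}.
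\]
In the second, $\varphi'\leq2\varphi(t_k)/t_k$ on $(t_{k+1},t_k)$, and the
integral is at most $2q_k$. If $t_{k+1}$ does not exist, then $s/\varphi(s)$ or
$s/\psi(s)$ is never halved, and $\int_0^{t_k}\varphi'\psi'\leq2q_k$ for the same
reason. If the sequence is infinite, it tends to $0$. In all cases
$\int_0^t\varphi'\psi'\leq3\sum_kq_k$, and we keep finitely many terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $t$, $A$ and $(t_k)$ as in the lemma. Given $1$-Lipschitz functions $x,y$ on
$X$, and independent phases $\theta,\theta_0,\dots,\theta_p$, uniformly
distributed in $[0,2\pi]$, put
\[
u=\sum_k\varphi(t_k)\cos\Bigl(\frac x{t_k}+\theta_k\Bigr),\quad
v=\sum_k\psi(t_k)\sin\Bigl(\frac x{t_k}+\theta_k\Bigr),\quad
w=\sin\Bigl(\frac yt+\theta\Bigr).
\]
The $k$-th term of $u$ or of $uw$ is bounded by $\varphi(t_k)$ and has flat norm
at most $2\varphi(t_k)/t_k$. So $\rho_u(s)$ and $\rho_{uw}(s)$ are at most
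\[
\sum_{t_k\leq s}\varphi(t_k)+2s\sum_{t_k>s}\frac{\varphi(t_k)}{t_k}
\leq6\varphi(s).
\]
Likewise $\|v\|_\psi\leq6$. By the chain rule, $\diff v=\dot v\diff x$ with
$\dot v=\sum_kt_k^{-1}\psi(t_k)\cos(x/t_k+\theta_k)$. At each point of $X$, the
expectation of $u\dot v$ is $\frac12\sum_kq_k>A/6$.

(A). By symmetry, assume $m'\geq1$. Choose a bounded Lipschitz $g$ and
$1$-Lipschitz $\pi_1,\dots,\pi_n$ with $T(g\diff\pi)>0$. Take $t=1$,
$x=\pi_{m+1}$ and
\[
a=ug\diff\pi_1\wedge\dots\wedge\diff\pi_m,\qquad
c=\diff v\wedge\diff\pi_{m+2}\wedge\dots\wedge\diff\pi_n.
\]
By~\eqref{eq:dpull} and~\eqref{eq:module},
$\|a\|_\varphi\leq12\max\{\|g\|_\infty,\Lip g\}$ and $\|c\|_\psi\leq12$. The
expectation of $(a\wedge c)(T)=T(gu\dot v\diff\pi)$ exceeds $AT(g\diff\pi)/6$, and
$A$ is arbitrary.

(B). Suppose first that $m,m'\geq1$. A multiple $S$ of the current $T\hel g$ above
satisfies $\bN(S)=1$ and $\sigma_0=S(\diff\pi)>0$. Take $x=\pi_{m+1}$, $y=\pi_m$,
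the same $c$, and
\[
a=\diff\pi_1\wedge\dots\wedge\diff\pi_{m-1}\wedge\diff(uw),\qquad
R=\tfrac t2\,S\hel z,\qquad z=\cos(y/t+\theta).
\]
Then $\|a\|_\varphi\leq12$ and $\bF(R)\leq\bM(R)\leq t$, and $\bN(R)\leq1$
by~\eqref{eq:bdry}. As $\diff u\wedge\diff v=0$, we have
$a\wedge c=t^{-1}zu\dot v\diff\pi$. Hence
$(a\wedge c)(R)=\frac12S(z^2u\dot v\diff\pi)$, whose expectation exceeds
$\sigma_0A/24$. This proves (B) with $\sigma=\sigma_0/(24\cdot12^2)$.

If $m=0$ and $\bN_{n+1}(X)\neq0$, perform this construction in degrees $(1,n)$.
Since $c$ is closed, $a\wedge c=\diff(uw\wedge c)$. So
$\rho_{uw\wedge c}\geq\rho_{a\wedge c}$, and the pair $(uw,c)$ gives the bound.
The case $m'=0$ is symmetric.

(C). Here $\bF=\bM$ on $\bN_n(X)$, and $\bN=\bM$ on $\bN_0(X)$. Let $\bN(T)\leq1$
and $\bM(T)\leq t$. For flat $a,c$ of degrees $0,n$,
Proposition~\ref{prop:contract} gives
\[
|(a\wedge c)(T)|\leq\min\bigl\{t\|a\|_\bN\|c\|_\bF,\
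(\|a\|_\bN+t\|a\|_\bF)\|c\|_\bN\bigr\}.
\]
Let $\|\omega\|_\varphi,\|\eta\|_\psi\leq1$, and resume the notation of
Proposition~\ref{prop:para}. As $\|a_k\|_\bN\leq2\varphi(1)$, we obtain
$|(a_0\wedge c_0)(T)|\leq2\varphi(1)\psi(t)$ and, from~\eqref{eq:split},
\[
|D_k(T)|\leq3\varphi(1)\psi(t_k)+t\bigl(\tfrac32q_k+3q_{k+1}\bigr).
\]
Summing, $\rho_{\omega\wedge\eta}(t)\leq8\varphi(1)\psi(t)+18t\chi(t)$.
Boundedness follows from $t\leq\psi(t)/\psi(1)$, and surjectivity from
$1\wedge\eta=\eta$.
\end{proof}

\section{The Euclidean case}

Let $K\subset\R^d$ be compact, with inclusion map $\iota$. Metric normal currents
of $K$ are the classical normal currents supported in $K$, and the two masses
agree up to a factor depending on $d$ \cite[Theorem~11.1]{AmbrKirc}. The flat
norm of \cite{Boua} is comparable to $\widetilde\bF(T)=\bF(\iota_\#T)$, as one
sees by projecting fillings onto a ball that contains $K$. We write
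$\bCH^{m,\alpha}(K;\R^d)$ for Bouafia's space of $\alpha$-fractional charges over
$K$, which is defined by~\eqref{eq:frac} with $\widetilde\bF$ in place of $\bF$.

\begin{Corollary}
If $0<\alpha,\beta\leq1$ and $\alpha+\beta>1$, the product of smooth forms has a
unique weak*-to-weak* continuous extension
\[
\bCH^{m,\alpha}(K;\R^d)\times\bCH^{m',\beta}(K;\R^d)\to
\bCH^{m+m',\alpha+\beta-1}(K;\R^d).
\]
Its norm is at most $C\alpha\beta/(\alpha+\beta-1)$, where $C$ depends only on
$d$.
\end{Corollary}

\begin{proof}
As $\widetilde\bF\leq\bF$, Theorem~\ref{thm:main} applies to these charges. By the
Hahn--Banach theorem, an $\widetilde\bF$-bounded cochain is the restriction of a
flat cochain of $\R^d$ with the same norm. By Proposition~\ref{prop:flat}(E), the
bounds (B) and (C) of that proposition thus hold for $\widetilde\bF$. So do
Lemma~\ref{lem:K} and Proposition~\ref{prop:para}, with the same proofs. The
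$\widetilde\bF$-regularizations also converge weakly-* in the sense of
Theorem~\ref{thm:main}, so the limit $\zeta$ is $\omega\wedge\eta$. This proves
the bound, and continuity follows from Theorem~\ref{thm:main}(B).

For uniqueness, extend an $\widetilde\bF$-regularization to $\R^d$ and mollify it.
This keeps its flat norm under control and changes it arbitrarily little for
$\|\cdot\|_\bN$ \cite[Proposition~4.10]{Boua}. By Lemma~\ref{lem:K}, smooth forms
are sequentially weak* dense.
\end{proof}

Letting $K$ range over balls, we recover \cite[Theorem~6.1]{Boua}. Conversely,
the corollary cannot be obtained by extending the charges to $\R^d$.

\begin{Empty}[A charge with no fractional extension]\label{e:noext}
Let $0<\alpha<1$, and choose integers $n_k\geq2$ with
$n_k^{1-\alpha}2^{-(k+1)\alpha}\geq k$ for $k\geq1$. In the interior of
$J_k=[2^{-k},2^{1-k}]$, place $n_k$ disjoint closed intervals of equal length,
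which cover at least half of $J_k$ and leave gaps no longer than $n_k^{-k}$. Let
$K\subset\R$ consist of $0$ and all these intervals $I$. A current
$T\in\bN_1(K)$ is given by a function $f$ of bounded variation that vanishes off
$K$, and $\widetilde\bF(T)=\|f\|_1$. Put $\omega(T)=\sum_I|I|^{\alpha-1}\int_If$.
By H\"older's inequality,
\[
|\omega(T)|\leq\sum_I\|f\|_{L^\infty(I)}^{1-\alpha}\|f\|_{L^1(I)}^\alpha
\leq\bN(T)^{1-\alpha}\widetilde\bF(T)^\alpha.
\]
A $\gamma$-fractional extension to $\R$, for any $\gamma>0$, would be bounded by
$C|J|^\gamma$ on intervals $J\subset[0,1]$. Decomposing $J_k$, we would get
$k\leq\sum_{I\subset J_k}|I|^\alpha\leq C+C(n_k+1)n_k^{-k\gamma}$, which is false
for large $k$.
\end{Empty}

Over the whole of $\R^d$, on the other hand, fractional charges are generated by
H\"older forms when $\alpha<1$, as conjectured in \cite[4.6]{Boua}. The proof is
the classical homotopy formula for mollifiers.

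\begin{Theorem}
Let $1\leq m\leq d$ and $0<\alpha<1$. Every $\alpha$-fractional $m$-charge
$\omega$ over $\R^d$, in the sense of \cite{Boua}, equals $\eta_1+\diff\eta_2$
for some locally $\alpha$-H\"older forms $\eta_1,\eta_2$. If $d\geq2$, the
corresponding statement for $\alpha=1$ is false for every such $m$.
\end{Theorem}

\begin{proof}
For $\Psi\in C_c^\infty(\R^d)$ and $0<s\leq1$, let
$\Psi_s=s^{-d}\Psi(\cdot/s)$. By \cite[Proposition~3.9]{Boua}, $\omega*\Psi_s$ is
a smooth form, whose coefficients at $z$ are the values of $\omega$ on the
currents $\mathscr{L}^d\wedge\Psi_s(z-\cdot)\boldsymbol{e}_I$. These have mass
$O(1)$ and normal mass $O(1/s)$. So, locally uniformly,
\begin{equation}\label{eq:besov}
|\omega*\Psi_s|\leq Cs^{\alpha-1},\qquad|\nabla(\omega*\Psi_s)|\leq Cs^{\alpha-2}.
\end{equation}
Let $\Phi$ be an even mollifier and $\Psi^i(z)=z_i\Phi(z)$, so that
$\partial_s\Phi_s=-\sum_i\partial_i(\Psi^i_s)$. Put
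$B_s\omega=\sum_i\iota_i(\omega*\Psi^i_s)$, where $\iota_i$ is the contraction
with $\boldsymbol{e}_i$. Cartan's formula
$\partial_i=\diff\iota_i+\iota_i\diff$ gives
\[
\omega*\Phi_\varepsilon=\omega*\Phi_1+\int_\varepsilon^1B_s(\diff\omega)\diff s
+\diff\int_\varepsilon^1B_s\omega\diff s.
\]
As $\varepsilon\to0$, the left-hand side tends to $\omega$
\cite[Proposition~4.10]{Boua}. By~\eqref{eq:besov}, applied to $\omega$ and
$\diff\omega$, both integrals converge locally uniformly. Their limits are locally
$\alpha$-H\"older, because
$\int_0^1\min\{s^{\alpha-1},\delta s^{\alpha-2}\}\diff s\leq C\delta^\alpha$.

Now let $\alpha=1$. By \cite{McMu}, for each $k\geq2$ some function in
$L^\infty(\R^k)$ is not the divergence of a Lipschitz vector field. The same is
then true on the unit ball. Otherwise, the open mapping theorem, scaling and the
Arzel\`a--Ascoli theorem would produce global solutions. Take such a function $f$
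on the unit ball of $\R^k$, with $k=\max\{m,2\}$, and extend it by zero. Let
$\zeta=f(x_1,\dots,x_k)\diff x_1\wedge\dots\wedge\diff x_k$, a closed flat form on
$\R^d$.

Suppose $\zeta=\eta_1+\diff\eta_2$ with locally Lipschitz $\eta_i$. Restricting
to a generic translate of $\R^k$, we get $f=g+\operatorname{div}v$ with $g,v$
locally Lipschitz. As $g$ is the $x_1$-derivative of a locally Lipschitz
function, this contradicts the choice of $f$ and settles the case $m\geq2$. For
$m=1$, take the flat form $\omega=(\int_0^{x_1}f(s,x_2)\diff s)\diff x_2$. A
decomposition $\omega=\eta_1+\diff\eta_2$ would give $\zeta=\diff\eta_1$, which
has just been excluded.
\end{proof}

\end{document}
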